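# A short proof of Waldron's Łojasiewicz criterion for harmonic map flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldron proved that a Łojasiewicz inequality for Struwe's Gaussian-weighted energy gives an oscillation estimate for two-dimensional harmonic map flow, and hence continuity of the body map. We give a shorter proof. It rests on one inequality: up to the final time, the energy on an annulus of radius $s$ is bounded by a constant times the drop of Struwe's monotone quantity between the scales $\sqrt7\,s$ and $s$. The proof also removes an error term from the estimate on small balls.

## 1. Introduction

Let $N$ be a compact Riemannian manifold, and let $u:\mathbb R^2\times[0,T)\to N$ be a classical solution of harmonic map flow, $u_t=\mathcal T(u)$. Write $r=|x|$, $e=\frac12|du|^2$ and $g_\sigma=\exp(-r^2/4\sigma)$, and set
$$
\Phi_\sigma(u)=\int_{\mathbb R^2} e\,g_\sigma,\qquad
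\|X\|_\sigma^2=\int_{\mathbb R^2}|X|^2g_\sigma,\qquad
\widehat{\mathcal T}_\sigma(u)=\mathcal T(u)-\frac r{2\sigma}u_r .
$$
Here "classical" means smooth, with each $\Phi_\sigma(u(t))$ bounded on compact time intervals. This includes flows with bounded energy, and flows whose gradient is bounded on compact time intervals. A growth convention of this kind is implicit in [W], where one integrates by parts against Gaussians.

For $1<\alpha\le2$, $K\ge1$, $\varepsilon>0$ and $0<\rho\le1$, put
$$
\omega(\rho)=
\begin{cases}
\left(\varepsilon^{\frac{\alpha-2}{\alpha}}+\log\frac1\rho\right)^{\frac{\alpha-1}{\alpha-2}},&\alpha<2,\\[4pt]
\sqrt\varepsilon\,\rho^{1/K},&\alpha=2.
\end{cases}
$$
The following is the main theorem of Waldron [W, Theorem 4.2]. Its last sentence is new.

**Theorem 1.** *Given $K$, $\alpha$ and $N$, there are $\varepsilon_1>0$ and $C_*\ge1$ with the following property. Let $0<T_1\le T$ and $0<R\le\sqrt{T_1}$, and put*
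$$
\Theta(\tau)=\Phi_\tau(u(T_1-\tau)),\qquad
\eta=\frac1R\left(\int r^2\,e(\cdot,T_1-R^2)\,g_{4R^2}\right)^{1/2}.
$$
*Suppose that, for some $E_0\ge0$, $0<\varepsilon\le\varepsilon_1$ and $0<\lambda\le\frac12$,*
$$
\Theta(R^2)\le E_0+\varepsilon,\qquad \Theta(\lambda^2R^2)\ge E_0-\varepsilon, \tag{1}
$$
$$
|\Theta(\tau)-E_0|\le K\Big(\sqrt\tau\,\big\|\widehat{\mathcal T}_\tau(u(T_1-\tau))\big\|_\tau\Big)^\alpha
\quad\text{for }\lambda^2R^2<\tau\le R^2. \tag{2}
$$
*Let $r_0,x,y,t$ satisfy*
$$
\sqrt\lambda\le \frac{r_0}R\le\min\Big\{1,\frac1{C_*\eta}\Big\},\qquad
\frac{R^2\lambda}{r_0}\le|x|\le|y|\le r_0,\qquad
T_1-\frac{|x|^2}4\le t<T_1. \tag{3}
$$
*Then*
$$
\operatorname{dist}_N\big(u(x,t),u(y,t)\big)\le C_*\,\frac{|x-y|}{|x|+|y|}\left(\omega\Big(\frac{r_0}R\Big)+\eta\,\frac{r_0}R\right). \tag{4}
$$
*If $r_0\le R/3$, then $\eta$ may be replaced by $0$ in both (3) and (4).*

**A correction to the printed statement.** In [W] the time range is printed as $T_1-r_0^2/4\le t<T_1$. The range in (3) is the one that the proof in [W] supports, since its gradient bound at radius $r$ requires $t\ge T_1-r^2/4$ [W, Lemma 4.1]. With the printed range the statement is false: it would rule out the bubbles themselves. Section 5 proves this and gives an estimate that does hold at the earlier times. We have also written $\Phi_{\lambda^2R^2}$ in (1) for the misprint $\Phi_{\lambda^2}$.

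### Previous results

Topping [T1] showed that the body map $u(T)=\lim_{t\nearrow T}u(t)$ can be discontinuous, and conjectured that it is continuous when $N$ is real-analytic. Continuity was proved under additional hypotheses in [T2], [SW] and [W0].

Waldron [W] proved the criterion above and verified (2) for $N=S^2$. Rupflin, Waldron and Woodward [RWW] verified (2) for analytic targets when a single bubble forms, and then quoted the criterion. I know of no proof of the criterion other than the one in [W]. The present paper concerns the criterion, not the verification of (2) for particular targets.

Besides Struwe's monotonicity formula, $\varepsilon$-regularity and a one-variable Łojasiewicz argument, the proof in [W] has four steps:

1. A weighted Poincaré inequality controls the second moment $\Psi_\sigma=\int r^2e\,g_\sigma$.
2. A second monotonicity formula is derived for $\Psi_\sigma$, with a fourth-moment term.
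3. A Gronwall argument passes from $\Psi_\tau$ to $\Psi_{4\tau}$. This bounds $r|du|$ by a convolution over all earlier scales, plus a multiple of $\eta$.
4. That convolution and its integral are estimated against the Łojasiewicz decay rate.

### What is new

We replace these four steps by the inequality
$$
\int e(\cdot,t)\,(g_{3\tau}-g_{2\tau})\ \le\ \Theta(7\tau)-\Theta(\tau)
\qquad (T_1-\tau\le t<T_1), \tag{5}
$$
which holds for every flow when $7\tau\le T_1$. To prove it, we differentiate the single function $\Phi_\sigma(u(t))$ along three straight lines in the $(\sigma,t)$-plane.

The main observation is that $\Phi_\sigma(u(t))$ still decreases when $\sigma$ shrinks at *half* of Struwe's speed. Followed backwards in time, a half-speed line starting from a wider Gaussian meets Struwe's line $\sigma=T_1-t$. So the wider Gaussian is controlled by $\Theta$ itself, at a comparable scale. The resulting gradient bound involves no other scales, and its integral telescopes.

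The only result quoted in the proof of Theorem 1 is the standard local estimate below, which [W] also uses. It goes back to Struwe [S1, S2]; see [SW, Theorem 3.4].

**$\varepsilon$-regularity.** *There are $\varepsilon_0,C_0>0$, depending only on $N$, such that if a smooth solution satisfies $\int_{B_\varrho(z)}e(\cdot,t')\le\mathcal E\le\varepsilon_0$ for all $t'\in[t-\varrho^2,t]$, then $\varrho\,|du(z,t)|\le C_0\sqrt{\mathcal E}$.*

In the proof of Theorem 1 we rescale and translate time so that $R=1$ and $T_1=0$. Thus $u$ is defined for $-1\le t<0$. Constants $C,c>0$ depend only on $K,\alpha,N$.

## 2. Energy on annuli

This section does not use (1) or (2). Put
$$
F(\sigma,t)=\Phi_\sigma(u(t)),\qquad v=\frac r{2\sigma}u_r ,
$$
so that $\Theta(\tau)=F(\tau,-\tau)$. Since $\partial_\sigma F=\int\frac{r^2}{4\sigma^2}\,e\,g_\sigma$ and $|u_r|^2\le2e$,
$$
0\le\|v\|_\sigma^2\le2\,\partial_\sigma F. \tag{6}
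$$

The equation $u_t=\mathcal T(u)$ and the product rule give the energy identity and the two-dimensional Pohozaev identity:
$$
\partial_te=\operatorname{div}\langle u_t,du\rangle-|u_t|^2,\qquad
\operatorname{div}\big(\langle ru_r,du\rangle-e\,x\big)=\langle u_t,ru_r\rangle .
$$
Integrate both against $g_\sigma$, using $\nabla g_\sigma=-\frac x{2\sigma}g_\sigma$, and divide the second by $2\sigma$. This gives
$$
\partial_tF+\|u_t\|_\sigma^2\ =\ \langle u_t,v\rangle_\sigma\ =\ \|v\|_\sigma^2-\partial_\sigma F. \tag{7}
$$

(To justify this, first test the energy identity against $\chi^2g_\sigma$, where $\chi$ is a cutoff with $|\nabla\chi|\le1$. The cross term is at most $\frac12\int\chi^2|u_t|^2g_\sigma+C_\sigma F(2\sigma,t)$, so $\|u_t\|_\sigma^2$ is locally integrable in time. Dominated convergence then removes the cutoffs, also when $\sigma$ is an affine function of $t$. Hence (7) holds for almost every $t$, and $F$ is locally absolutely continuous and obeys the chain rule along the lines used below.)

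We read off three consequences of (6) and (7):
$$
\partial_\sigma F-\partial_tF=\|u_t-v\|_\sigma^2, \tag{8}
$$
$$
\partial_tF=\tfrac14\|v\|_\sigma^2-\|u_t-\tfrac12v\|_\sigma^2\ \le\ \tfrac12\,\partial_\sigma F, \tag{9}
$$
$$
\big|\,\partial_tF+\|u_t\|_\sigma^2\,\big|\le\partial_\sigma F. \tag{10}
$$
Identity (8) is Struwe's monotonicity formula [S2]. It gives
$$
\Theta'(\tau)=\big\|\widehat{\mathcal T}_\tau(u(-\tau))\big\|_\tau^2\ge0. \tag{11}
$$
Inequality (9) is the analogue of the weighted estimate of Gaffney and Davies for the linear heat equation [G, D]. We use (10) as one uses the flux bound in the domain-of-dependence argument for the wave equation.

**Proposition 2.** *For $0<\tau\le1$, let $D(\tau)=F(4\tau,-\tau)-F(\tau,-\tau)$. Then:*

*(a) $F(3\tau,t)-F(2\tau,t)\le D(\tau)$ for $-\tau\le t<0$;*

*(b) $D(\tau)\le\Theta(7\tau)-\Theta(\tau)$ if $7\tau\le1$;*

*(c) $D(1)\le\eta^2$.*

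*Proof.* (a) Let $a=3\tau-t$ and $b=2\tau+t$, so that $0<b\le2\tau<3\tau\le a$. By (10), and because $g_b\le g_a$,
$$
\begin{aligned}
\frac d{dt}\big[F(a,t)-F(b,t)\big]
&=(\partial_tF-\partial_\sigma F)(a,t)-(\partial_tF+\partial_\sigma F)(b,t)\\
&\le-\|u_t\|_a^2+\|u_t\|_b^2\ \le\ 0 .
\end{aligned}
$$
The bracket equals $D(\tau)$ at $t=-\tau$. It is at least $F(3\tau,t)-F(2\tau,t)$, since $F$ is nondecreasing in $\sigma$.

(b) By (9), the function $t\mapsto F\big(\frac{7\tau-t}2,t\big)$ is nonincreasing. Comparing $t=-\tau$ with $t=-7\tau$ gives $F(4\tau,-\tau)\le\Theta(7\tau)$.

(c) We have $g_4-g_1=g_4\,\big(1-\exp(-3r^2/16)\big)\le r^2g_4$. ∎

Parts (a) and (b) prove (5).

**Corollary 3.** *There is $\varepsilon_2=\varepsilon_2(N)\in(0,1]$ such that, if $0<\tau\le1$ and $D(\tau)\le\varepsilon_2$, then*
$$
|z|\,|du(z,t)|\le C\sqrt{D(\tau)}
\qquad\text{for }\ \tfrac13\sqrt\tau\le|z|\le\sqrt\tau,\quad -\tfrac\tau4\le t<0 .
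$$

*Proof.* Let $\varrho=\sqrt\tau/6$. On $B_\varrho(z)$ we have $\frac16\le r/\sqrt\tau\le\frac76$, so $g_{3\tau}-g_{2\tau}$ is bounded below there by a positive absolute constant. By Proposition 2(a), the energy in $B_\varrho(z)$ is at most an absolute constant times $D(\tau)$ at all times in $[-\tau,0)$. This interval contains $[t-\varrho^2,t]$, so $\varepsilon$-regularity applies. ∎

## 3. A calculus lemma

The next lemma is a form of the classical Łojasiewicz argument. Compare Simon [Si] and, for sums of square roots of energy drops, Colding and Minicozzi [CM].

**Lemma 4.** *Let $\theta$ be nondecreasing and absolutely continuous on $[\lambda^2,1]$, with $|\theta|\le\varepsilon\le\frac12$ and*
$$
|\theta(\tau)|\le K\big(\tau\theta'(\tau)\big)^{\alpha/2}\quad\text{almost everywhere.} \tag{12}
$$
*Put $H(\tau)=\int_0^{\theta(\tau)}|\zeta|^{-1/\alpha}\,d\zeta$. Then:*

*(a) $\sqrt{\theta(7\tau)-\theta(\tau)}\le C\big(H(7\tau)-H(\tau)\big)$ whenever $\lambda^2\le\tau\le\frac17$;*

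*(b) $|H(\tau)|\le C\omega(\rho)$ whenever $0<\rho\le1$ and $\lambda^2/\rho^2\le\tau\le\min\{1,7\rho^2\}$.*

*Proof.* (a) Let $\delta=\theta(7\tau)-\theta(\tau)\le1$. We may assume $\delta>0$. Since $\delta=\int_\tau^{7\tau}\sigma\theta'(\sigma)\,\frac{d\sigma}\sigma$ and $\log7>1$, we have $\sigma\theta'(\sigma)\le\delta$ on a subset of $[\tau,7\tau]$ of positive measure. By (12), $|\theta|\le K\delta^{\alpha/2}$ at some point of this interval. Hence $|\theta|\le K\delta^{\alpha/2}+\delta\le2K\delta^{\alpha/2}$ on all of it, and
$$
H(7\tau)-H(\tau)\ge\delta\,\big(2K\delta^{\alpha/2}\big)^{-1/\alpha}=(2K)^{-1/\alpha}\sqrt\delta .
$$

(b) Let $m=|\theta(\tau)|$, so that $|H(\tau)|=\frac\alpha{\alpha-1}m^{(\alpha-1)/\alpha}$. We may assume $m>0$. Where $\theta\ne0$, (12) reads
$$
\frac1\sigma\le K^{2/\alpha}|\theta(\sigma)|^{-2/\alpha}\theta'(\sigma).
$$
Integrate this over $[\tau,1]$ if $\theta(\tau)>0$, and over $[\lambda^2,\tau]$ if $\theta(\tau)<0$. In both cases,
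$$
\log\frac1{7\rho^2}\le K^{2/\alpha}\int_m^\varepsilon\zeta^{-2/\alpha}\,d\zeta .
$$
If $\alpha=2$, this says $m\le\varepsilon(7\rho^2)^{1/K}$, which proves (b).

If $\alpha<2$, the right side is at most $Cm^{(\alpha-2)/\alpha}$. Since $1\le\varepsilon^{(\alpha-2)/\alpha}\le m^{(\alpha-2)/\alpha}$, we obtain
$$
\varepsilon^{\frac{\alpha-2}\alpha}+\log\frac1\rho\le C\,m^{\frac{\alpha-2}\alpha}.
$$
Raising both sides to the negative power $\frac{\alpha-1}{\alpha-2}$ proves (b). ∎

## 4. Proof of Theorem 1

Take $\varepsilon_1=\varepsilon_2/2$ and require $C_*\ge3/\sqrt{\varepsilon_2}$. By (1), (2) and (11), Lemma 4 applies to $\theta=\Theta-E_0$. We use it with $\rho=r_0$. Put
$$
G(s)=\max_{|z|=s}|du(z,t)|,\qquad
M=\begin{cases}\omega(r_0),&r_0\le\frac13,\\ \omega(r_0)+\eta r_0,&r_0>\frac13.\end{cases}
$$

Let $|x|\le s\le|y|$. By (3), $\lambda/r_0\le s\le r_0$ and $t\ge-s^2/4$.

If $s\le\frac13$, Proposition 2(b) gives $D(s^2)\le\theta(7s^2)-\theta(s^2)\le2\varepsilon\le\varepsilon_2$. Corollary 3 with $\tau=s^2$ and Lemma 4 then give
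$$
sG(s)\le C\sqrt{D(s^2)}\le C\big(H(7s^2)-H(s^2)\big)\le C\omega(r_0).
$$
This bound telescopes. For $\lambda/r_0\le p\le q\le\min\{r_0,\frac13\}$, Lemma 4(b) gives
$$
\int_p^q\big(H(7s^2)-H(s^2)\big)\frac{ds}s
=\int_q^{\sqrt7q}H(s^2)\frac{ds}s-\int_p^{\sqrt7p}H(s^2)\frac{ds}s\le C\omega(r_0).
$$

If $s>\frac13$, then $r_0>\frac13$, so $\eta\le3/C_*$ and $D(1)\le\eta^2\le\varepsilon_2$. Corollary 3 with $\tau=1$ gives $G(s)\le C\eta r_0$. This is the only place where $\eta$ is used.

Altogether,
$$
sG(s)\le CM\quad\text{for }|x|\le s\le|y|,
\qquad\text{and}\qquad
\int_{|x|}^{|y|}G(s)\,ds\le CM. \tag{13}
$$

Join $x$ to $|x|y/|y|$ by a shortest arc of the circle $r=|x|$, and continue radially to $y$. This path has length at most $3|x-y|$. Let $L$ be the length of its image under $u(\cdot,t)$. By (13),
$$
L\le CM\,\frac{|x-y|}{|x|}
\qquad\text{and}\qquad
L\le\pi|x|\,G(|x|)+\int_{|x|}^{|y|}G\le CM .
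$$
Therefore
$$
(|x|+|y|)\,L\le2|x|\,L+|x-y|\,L\le CM\,|x-y| .
$$
After enlarging $C_*$, this proves (4) and the last sentence of the theorem. ∎

Waldron's continuity statement [W, Corollary 4.3] follows, now with a modulus that does not involve $\eta$. We return to the original coordinates.

**Corollary 5.** *Suppose that $T_1=T<\infty$ and that (1) and (2) hold for all $\lambda\in(0,\frac12]$. Then $u(x,T)=\lim_{t\nearrow T}u(x,t)$ exists for $0<|x|<R/3$, and*
$$
\operatorname*{osc}_{B_s\setminus\{0\}}u(T)\le C_*\,\omega(s/R)\qquad(0<s<R/3).
$$
*In particular, $u(T)$ extends continuously over the origin. If $\alpha<2$, its oscillation on $B_s$ is $O\big(|\log s|^{\frac{\alpha-1}{\alpha-2}}\big)$. If $\alpha=2$, it belongs to $C^{0,1/K}(B_{R/3})$.*

*Proof.* Embed $N$ isometrically in a Euclidean space, so that $|u_t-\Delta u|\le C|du|^2$. For $0<|x|<R/3$, the bound (13) with small $\lambda$ shows that $du$ is bounded near $(x,T)$. Interior estimates for the heat equation then make $u$ uniformly Hölder continuous there, so the limit exists.

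Now apply (4) without $\eta$, with $r_0=|y|$ and $\lambda$ small, and let $t\nearrow T$:
$$
\operatorname{dist}_N\big(u(x,T),u(y,T)\big)\le C_*\frac{|x-y|}{|x|+|y|}\,\omega\Big(\frac{|y|}R\Big)
\qquad(0<|x|\le|y|<R/3).
$$
The fraction is at most $1$, which gives the oscillation bound. It is therefore also at most its own $1/K$-th power. So for $\alpha=2$ the right side is at most $C_*\sqrt\varepsilon\,(|x-y|/R)^{1/K}$. ∎

## 5. The time range

This section is not needed for the proofs above.

**The estimate fails on the range $T_1-r_0^2/4\le t<T_1$.** Raphaël and Schweyer [RS] constructed smooth finite-energy flows $u:\mathbb R^2\times[0,T)\to S^2$, with $T<\infty$, in which a degree-one harmonic sphere bubbles off at the origin. For such a flow there is $c_0>0$ such that
$$
\limsup_{t\nearrow T}\ \operatorname*{osc}_{B_{r_0}\setminus\{0\}}u(t)\ge c_0\qquad\text{for every }r_0>0 .
$$
By [W, Theorem 2.2 and the proof of Corollary 4.5], hypotheses (1) and (2) hold with $T_1=T$, $\alpha=\frac32$, suitable fixed $K,E_0,\varepsilon,R$, and every $\lambda$.

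Suppose that (4) held for all $t\in[T-r_0^2/4,T)$. Fixing a small $r_0$ and such a time $t$, and letting $\lambda\to0$, would give
$$
\operatorname*{osc}_{B_{r_0}\setminus\{0\}}u(t)\le C_*\big(\omega(r_0/R)+\eta r_0/R\big).
$$
The right side does not depend on $t$ and tends to $0$ with $r_0$. This is a contradiction.

**What holds at the earlier times.** Normalize $R=1$ and $T_1=0$ again. Keep the other hypotheses of Theorem 1, but suppose that $-r_0^2/4\le t<-|x|^2/4$. Put $s=2\sqrt{-t}$ and $\Lambda=s/|x|>1$, and let $M$ be as in Section 4. We claim that (4) holds with $C\Lambda$ in place of $C_*$, provided $\Lambda M\le c$.

Take $\tau=s^2$ if $s\le\frac13$, and $\tau=1$ otherwise. As in Section 4, $D(\tau)\le CM^2$. For $|x|\le|z|\le s$, we have on $B_{|z|/2}(z)$
$$
g_{3\tau}-g_{2\tau}\ge\frac{r^2}{24\tau}\,g_{2\tau}\ge c\,\frac{|z|^2}{s^2}.
$$
By Proposition 2(a), the energy in this ball is at most $CM^2s^2/|z|^2\le C(\Lambda M)^2$ at all times in $[-\tau,0)$. If $\Lambda M$ is small, $\varepsilon$-regularity gives $|du(z,t)|\le CMs/|z|^2$. Radii larger than $s$ are covered by Section 4. Thus (13) holds with $\Lambda M$ in place of $M$, and the same path proves the claim.
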